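# Subquadratic Vertex Kernels for Feedback Vertex Set and Maximum Minimal Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic kernel for Feedback Vertex Set with $\tilde O(k^{5/3})$ vertices and $\tilde O(k^2)$ edges. To our knowledge, this is the first improvement in the exponent of the vertex bound since Thomassé's quadratic kernel of 2009. The total size remains essentially optimal. For Maximum Minimal Vertex Cover we give a deterministic kernel with $\tilde O(k^{3/2})$ vertices and a randomized kernel with $O(k\log^2k)$ vertices. This answers a question of Boria, Della Croce and Paschos. The main tool is a Cook–Levin-type theorem that stores a verifier's data in the edges of a graph with few vertices.

## 1. Introduction

We study two problems whose input is a graph $G$ and an integer $k$.

- **Maximum Minimal Vertex Cover (MMVC):** does $G$ have an inclusion-minimal vertex cover of size at least $k$?
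- **Feedback Vertex Set (FVS):** is there a set $S$ of at most $k$ vertices such that $G-S$ is a forest?

A *kernel* is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$ of the same problem, with $|G'|+k'$ bounded by a function of $k$ [6]. The notation $\tilde O$ hides polylogarithmic factors. We assume $k\ge2$ throughout.

### Previous results

Zehavi [19] studied MMVC by using a small vertex cover of the input to organize the search for a large minimal one. With the vertex cover number as parameter, there is no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [1].

With parameter $k$, Fernau [8] observed a kernel with $k^2$ vertices. Boria, Della Croce and Paschos [4] asked whether $o(k^2)$ is possible. Araújo, Bougeret, Campos and Sau [1] obtained subquadratic kernels on several restricted graph classes. They also showed that, unless $\mathsf P=\mathsf{NP}$, general graphs admit no *lop-kernel* with $O(k^{2-\varepsilon})$ vertices. A lop-kernel has $k'\le k$ and decreases the optimum of a yes-instance by at most $k-k'$. The question for general kernels remained open.

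The same quadratic barrier arises for FVS, one of the central problems of kernelization. Its kernel size was improved from $O(k^{11})$ [5] to $O(k^3)$ [3], and then to $O(k^2)$ by Thomassé [18]. The best previous bound is Iwata's: $2k^2+k$ vertices and $4k^2$ edges [12].

Dell and van Melkebeek [7] ruled out FVS kernels with $O(k^{2-\varepsilon})$ *edges* unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Their bound also holds for Vertex Cover, which nevertheless has a kernel with $2k$ vertices. To our knowledge, no kernel with $O(k^{2-\varepsilon})$ *vertices* was known for FVS, even with randomization.

Sheng and Xiao [15] recently broke the analogous barrier for $d$-Hitting Set by re-encoding the instance as a $d$-CNF formula. They obtain $O(k\log^3k)$ elements with randomization and $\tilde O(k^{7/4})$ elements deterministically. Their construction uses input constraints of bounded size and an output with many hyperedges of size at least three. Our outputs must be graphs, and the cycles to be hit can be arbitrarily long.

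### New results

**Theorem 1.** FVS has a deterministic kernel whose output is a simple graph with $\tilde O(k^{5/3})$ vertices and $\tilde O(k^2)$ edges.

**Theorem 2.** MMVC has

- (a) a deterministic kernel with $\tilde O(k^{3/2})$ vertices and $\tilde O(k^2)$ edges;
- (b) a randomized kernel with $O(k\log^2k)$ vertices and $O(k^2\log k)$ edges. It always maps no-instances to no-instances, and it maps each yes-instance to a yes-instance with probability at least $1-1/k$.

The edge exponent in Theorem 1 is optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [7]. The vertex exponent in Theorem 2(b) is optimal unless $\mathsf{NP}=\mathsf{RP}$ (Section 5.2).

As in [15], our kernels re-encode the instance. The new parameter $k'$ is bounded by the stated vertex bound, but it may exceed $k$. In particular, they are not lop-kernels.

### Method

When a formula is reduced to Independent Set, a clause of width two costs one edge and no vertices. Section 3 uses such clauses to give a verifier two abilities at small cost in vertices. It can read a few pages of a large table, and it can enforce a long list of pairwise conflicts while waiving a few groups of them.

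For FVS, we cut the graph into small trees, of which only $O(k)$ interact nontrivially with a solution. The verifier reads those trees. It uses pairwise conflicts and a counting check to verify that the unread trees are harmless (Section 4). Section 5 treats MMVC.

## 2. Tools

Besides Iwata's kernel and the 2-approximation for FVS, we use two published results.

**Fact A (quasilinear Cook–Levin theorem [10, 14]; see also [13]).** Fix a nondeterministic random-access program with words of logarithmic length. Given a time bound $t$ and an input length of at most $t$ words, one can construct in polynomial time a Boolean circuit $C(x,y)$ with $\tilde O(t)$ gates of fan-in at most two, with the following property. The program has an accepting run of at most $t$ steps on $x$ if and only if $C(x,y)=1$ for some $y$.

**Fact B (Ta-Shma, Umans and Zuckerman [16], in the form of the Expander Lemma of [17]).** Given $m$ and $q$, one can construct in time polynomial in $m+q$ a bipartite graph with $m$ left vertices, $O(q)$ right vertices and left degree $\operatorname{polylog}(m+q)$, in which every set $Y$ of at most $q$ left vertices has at least $|Y|$ neighbors.

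By Hall's theorem, every such $Y$ can be matched into the right side.

We also need three elementary lemmas. Write $\alpha(H)$ for the independence number of $H$.

**Lemma 3.** Let $\Phi$ be a formula on $n$ variables, consisting of $s$ clauses of width at most three and $e$ further clauses, each on two distinct variables. One can construct a graph $H$ with $O(n+s)$ vertices and $O(n+s+e)$ edges such that $\Phi$ is satisfiable if and only if $\alpha(H)\ge n+s$.

*Proof.* For each variable, create two adjacent vertices representing its literals. For each of the $s$ clauses, create a clique with one vertex per literal, and join that vertex to the vertex of the opposite literal. For each further clause $x\vee y$, join the literal vertices $\neg x$ and $\neg y$.

An independent set of size $n+s$ chooses one literal per variable and one true literal in each of the $s$ clauses. The last group of edges forces it to satisfy the further clauses. Conversely, a satisfying assignment gives such a set. ∎

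**Lemma 4.** Given a graph $H$ with $n$ vertices and $e$ edges, the question whether $\alpha(H)\ge h$ reduces to FVS, and also to MMVC, on a simple graph with $O(n)$ vertices and $O(n+e)$ edges.

*Proof.* For FVS, replace each vertex by two adjacent copies, and each edge by all four edges between the corresponding copies. We claim that the largest induced forest has $2\alpha(H)$ vertices.

Taking both copies of each vertex in a maximum independent set attains this number. Conversely, given an induced forest, let $V_i$ be the set of vertices of $H$ with exactly $i$ copies in it. The forest has no triangle, so no vertex of $V_2$ has a neighbor in $V_1\cup V_2$. Also, $H[V_1]$ is a forest and hence bipartite. Therefore $\alpha(H)\ge |V_2|+|V_1|/2$, which proves the claim. We set $k'=2(n-h)$.

For MMVC, attach two leaves to every vertex, in the manner of [4]. The maximal independent sets of the new graph are exactly the sets consisting of an independent set $I$ of $H$ and the leaves of all vertices outside $I$. Their complements are the minimal vertex covers and have size $n+|I|$. We set $k'=n+h$. ∎

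**Lemma 5.** If a forest has bipartition $(Y_1,Y_2)$ and every vertex of $Y_2$ has degree at least two, then it has at most $2|Y_1|$ edges.

*Proof.* Its number $e$ of edges satisfies $e\le |Y_1|+|Y_2|\le |Y_1|+e/2$. ∎

## 3. Compiling a verifier into a graph with few vertices

A *verification task* with positive integer parameters $(T,M,g,q)$, where $g,q\le T$, consists of the following data. Words have $O(\log(T+M))$ bits.

- A *header* of at most $T$ words.
- A *table* of at most $M$ words, cut into *pages* of $g$ consecutive words.
- At most $T$ *flags*.
- A list of at most $M$ *conflicts*. A conflict is an ordered pair of flags, called its *center* and *tip*. These may be equal, and a pair may occur more than once.
- A partition of the conflicts into numbered *stars*. A star is a nonempty group of at most $g$ conflicts with a common center.

A *verifier* is a fixed nondeterministic random-access program. It receives the header, runs for at most $T$ steps, and accesses at most $q$ pages of the table. It then either rejects, or outputs a set of *raised* flags and at most $q$ *waived* stars.

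A run is *successful* if it does not reject and every conflict whose center and tip are both raised belongs to a waived star.

**Theorem 6.** Fix a verifier. Given a verification task, put
$$U=T+M/g+qg .$$
In deterministic time polynomial in $T+M$, one can construct a graph $H$ and an integer $h$ such that $\alpha(H)\ge h$ if and only if the verifier has a successful run. The graph has $\tilde O(U)$ vertices and $\tilde O(U+M)$ edges.

*Proof.* **Step 1: eliminating waivers.** For each flag, list the conflicts centered at it, star by star. Cut this list into *blocks* of $g$ conflicts, the last possibly shorter. There are at most $M/g+T$ blocks, and each star meets at most two of them.

Append the blocks to the table, recording the star number of each conflict. Also append an array giving the blocks met by each star. Append to the header the center, address and length of every block.

Create a new flag for every block. Let $\Gamma$ be the graph on all flags that joins each block flag to the tips of the conflicts in that block. It has at most $M$ edges.

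Extend the verifier as follows. Suppose the original program has output a set $I$ of raised flags and its waived stars. Call a block *open* if it meets a waived star.

1. Read the at most $2q$ open blocks. Reject if one of them contains an unwaived conflict with center and tip in $I$.
2. Output the set $I'$ consisting of $I$ and the flags of all non-open blocks whose center is in $I$.

All conflicts in non-open blocks are unwaived. One of them has both center and tip in $I$ exactly when $I'$ spans an edge of $\Gamma$. So the original run is successful if and only if the extended run outputs an independent set of $\Gamma$.

The extended verifier takes $\tilde O(U)$ steps and has $O(U)$ flags and header words. It reads at most $q'=O(q)$ pages from a table of $m=O(M/g+1)$ pages.

**Step 2: eliminating the table.** Prefix every page with its index, obtaining strings $p_1,\dots,p_m$ of a common length $b=\tilde O(g)$ bits. Apply Fact B to $m$ and $q'$. Identify the left vertices with pages, and call the right vertices *registers*. (Using expansion to serve several reads at once is an idea from batch codes [11].)

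Introduce the following Boolean variables:

- $z_{j,1},\dots,z_{j,b}$ for each register $j$;
- $s_{ij}$ for each edge $ij$ of the bipartite graph;
- $f_c$ for each flag $c$.

There are $\tilde O(U)$ of them. Impose the clauses
$$s_{ij}\ \Rightarrow\ \bigl(z_{j,t}=p_i[t]\bigr)\qquad\text{for every edge }ij\text{ and every }t\le b,\tag{1}$$
$$\neg f_c\vee\neg f_{c'}\qquad\text{for every edge }cc'\text{ of }\Gamma.\tag{2}$$
Since $p_i[t]$ is a constant, each clause involves two variables. There are $\tilde O(U+M)$ such clauses.

Call register $j$ *loaded* if some $s_{ij}$ is true. All the loaded bits can be computed with $\tilde O(m+q)$ gates. By (1), a loaded register holds a correct copy of a page, including its index.

Consider a program whose input is the header, the register contents, the loaded bits and the bits $f_c$. It sorts the loaded registers by page index and simulates the extended verifier. It answers table accesses from the loaded registers and rejects if a page is missing. It accepts if the simulation outputs exactly the set $\{c:f_c=1\}$.

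This program takes $\tilde O(U)$ steps. Apply Fact A, hardwire the header, and attach the gates computing the loaded bits. The usual gate-by-gate encoding expresses acceptance with $\tilde O(U)$ variables and clauses of width at most three. Let $\Phi$ be the conjunction of these clauses with (1) and (2).

If $\Phi$ is satisfied, then (1) ensures that the simulation is a genuine run, and (2) ensures that its output is independent in $\Gamma$.

Conversely, take a run whose output is independent in $\Gamma$. Match the at most $q'$ pages it reads to registers. Set $s_{ij}=1$ exactly on the matching, copy the pages into their registers, and let the $f_c$ describe the output. This assignment extends to one satisfying $\Phi$.

Finally, apply Lemma 3, with (1) and (2) as the further clauses. ∎

## 4. Feedback Vertex Set

### 4.1 Cutting the graph into pieces

Iwata's kernel [12] does not increase the parameter and leaves $O(k^2)$ vertices and edges. Apply it, and add disjoint triangles to restore the parameter to $k$ if it decreased.

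Delete isolated vertices and subdivide every edge twice. This preserves the minimum size of a feedback vertex set. The resulting graph $G=(V,E)$ is simple, has $O(k^2)$ vertices and edges, and every edge has an end of degree two. Hence
$$\text{every set }X\subseteq V\text{ spans at most }2|X|\text{ edges.}\tag{3}$$

Compute a feedback vertex set $F$ with the polynomial-time 2-approximation of [2]. If $|F|>2k$, output a fixed no-instance. So assume $|F|\le2k$.

Number the vertices by distinct nonzero strings of $\ell/2$ bits, where $\ell=O(\log k)$. Put
$$g=\max\{\ell,\lceil k^{1/3}\rceil\}=\Theta(k^{1/3}).$$

The *volume* of a vertex set is the sum of its degrees in $G$. Root each tree of $G-F$. While some vertex has a remaining subtree of volume greater than $g$, choose a deepest such vertex, put it in a set $Z$, and cut off its subtree. Each step removes volume greater than $g$, so
$$|Z|\le 2|E|/g=O(k^{5/3}).$$

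Let $X=F\cup Z$, and call the components of $G-X$ *pieces*. Each piece is a tree of volume at most $g$. It therefore has at most $g$ vertices and at most $g$ incident edges.

A *link* is an edge between $F$ and a piece. Its *name* is the $\ell$-bit string formed by the number of its end in $F$, followed by the number of its other end.

A *connector* is a piece with at least two edges to $Z$. Contracting the pieces in the forest $G-F$ and applying Lemma 5 shows that
$$\text{the connectors have at most }2|Z|\text{ edges to }Z\text{ in total.}\tag{4}$$

The *anchors* are the vertices of $Z$ and the connectors, so there are at most $2|Z|$ anchors. The anchor of a link of a piece $P$ is defined as follows:

- if $P$ is a connector, it is $P$;
- if $P$ has exactly one edge to $Z$, it is the end of that edge in $Z$;
- if $P$ has no edge to $Z$, the link has no anchor.

### 4.2 Certificates

Let $\mathcal P$ be a family of at most $5k$ pieces. Call them *special*, and call the other pieces *ordinary*. Let $V(\mathcal P)$ be the set of vertices in special pieces, and let $S\subseteq X\cup V(\mathcal P)$ have size at most $k$.

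Put $A=F\setminus S$. A link is *live* if its end in $F$ lies in $A$. An anchor is *present* if it is a vertex of $Z\setminus S$ or an ordinary connector.

A *certificate* is a triple $(\mathcal P,S,\lambda)$, where $\lambda$ gives each present anchor an $\ell$-bit label. A label is either zero or begins with the number of a vertex of $A$. In the latter case it *points to* that vertex.

The *skeleton* of a certificate is the following multigraph.

1. Start with $G[X\cup V(\mathcal P)]-S$.
2. Add one node for each ordinary connector, with that connector's edges to $Z\setminus S$.
3. For each present anchor with a nonzero label, add an edge from the anchor to the vertex its label points to.

Two parallel edges count as a cycle. The certificate is *valid* if these conditions hold:

- **(V1)** Every ordinary piece has at most one live link.
- **(V2)** If a live link of an ordinary piece has a present anchor $u$, then $\lambda(u)$ is the name of that link.
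- **(V3)** The skeleton is a forest.

**Lemma 7.** $G$ has a feedback vertex set of size at most $k$ if and only if there is a valid certificate.

*Proof.* First suppose that $\mathcal P$ and $S$ satisfy (V1). Ordinary pieces are disjoint from $S$. In $G-S$, contract each ordinary piece to a node, keeping parallel edges.

If such a piece is not a connector, its node has at most one edge to $A$ and at most one edge to $Z\setminus S$. If it has both, replace the node by an edge between its two neighbors. Otherwise delete it. Call the resulting multigraph $R$.

These operations neither create nor destroy cycles, so $R$ is a forest if and only if $G-S$ is. Moreover, $R$ consists of parts 1 and 2 of the skeleton, together with

> (∗) one edge $ua$ for each live link of an ordinary piece that has a present anchor $u$, where $a$ is the link's end in $F$.

Now suppose a certificate is valid. Distinct links have distinct nonzero names. By (V2), each present anchor therefore receives at most one edge in (∗), and that edge also occurs in part 3 of the skeleton. Thus $R$ is a subgraph of the skeleton. By (V3), $G-S$ is a forest.

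Conversely, let $S$ be a feedback vertex set of size at most $k$, and put $A=F\setminus S$. Call a live link *crowded* if it enters a component of $G-F-S$ that is entered by at least two live links. Contract the components of $G-F-S$ in the forest $G-S$. Lemma 5 shows that there are at most $2|A|\le4k$ crowded links.

Declare a piece special if it meets $S$ or has a crowded link. There are at most $5k$ special pieces, and $S\subseteq X\cup V(\mathcal P)$. An ordinary piece lies within one component of $G-F-S$ and has no crowded link, so (V1) holds.

Fix a present anchor $u$. All links of ordinary pieces with anchor $u$ enter the same component of $G-F-S$. None is crowded, so at most one is live. Let $\lambda(u)$ be the name of that live link, or zero if there is none.

Then (V2) holds, and the skeleton equals $R$. Since $G-S$ is a forest, (V3) holds too. ∎

### 4.3 Checking (V1) with quadratically many conflicts

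Say that a piece *joins* an ordered pair $(a,a')\in F^2$ if it has two distinct links whose ends in $F$ are $a$ and $a'$. We allow $a=a'$. A piece joins at most $g^2$ pairs.

Let $\mu(a,a')$ be the number of pieces joining $(a,a')$. When this number is positive, fix one of those pieces as the *owner* of the pair. At most $|F|^2\le4k^2$ pairs have owners.

Condition (V1) says that every piece joining a pair in $A^2$ is special. It is therefore equivalent to the conjunction of the following two conditions.

- **(V1a)** No pair in $A^2$ has an ordinary owner.
- **(V1b)** Every pair $(a,a')\in A^2$ with a special owner is joined by exactly $\mu(a,a')$ special pieces.

The verifier will check (V1b) and (V3) directly. Conflicts will enforce (V1a) and (V2).

### 4.4 The verification task

**Flags.** There is a flag $[a]$ for each $a\in F$. There is also a flag $[u,i,\beta]$ for each anchor $u$, position $i\le\ell$ and bit $\beta$. This gives $\tilde O(k^{5/3})$ flags.

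**Stars.** Each piece $P$ has stars of two kinds.

1. For each $a\in F$ such that $P$ owns a pair $(a,a')$, there is a star
$$\bigl\{([a],[a']):P\text{ owns }(a,a')\bigr\}.$$
2. For each link of $P$ that has an anchor $u$, with end $a\in F$ and name $e_1\cdots e_\ell$, there is a star
$$\bigl\{([a],[u,i,1-e_i]):1\le i\le\ell\bigr\}.$$

Each piece has at most $2g$ stars, and each star has at most $g$ conflicts. In total there are $O(k^2)$ stars and at most $4k^2+\ell|E|=\tilde O(k^2)$ conflicts.

**Header.** It lists $k$, $F$, $Z$, the graph $G[X]$, and the connectors with their edges to $Z$. By (3) and (4), it has $O(k^{5/3})$ words.

**Table.** It contains a description of each piece: its vertices, its incident edges, the numbers of its stars, and the pairs it owns with their values of $\mu$. A directory gives the address and length of each description.

Each description occupies $O(g^2)$ consecutive words, and hence $O(g)$ pages. The whole table has $O(k^2)$ words, because every pair has at most one owner.

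**Verifier.**

1. Guess at most $5k$ distinct special pieces and read their descriptions. Guess $S$ and $\lambda$ so as to form a certificate.
2. List the pairs joined by each special piece, without repetitions within a piece. Sort these at most $5kg^2$ entries and check (V1b).
3. Build the skeleton and check (V3). The header and the descriptions supply parts 1 and 2, and $\lambda$ supplies part 3. The skeleton has $O(|X|+kg)$ vertices and edges.
4. Raise $[a]$ exactly when $a\in A$. Raise $[u,i,\beta]$ exactly when $u$ is present and bit $i$ of $\lambda(u)$ is $\beta$. Waive all stars of special pieces.

An unwaived conflict of the first kind has both flags raised exactly when its pair lies in $A^2$ and has an ordinary owner. So these conflicts enforce precisely (V1a).

An unwaived conflict of the second kind belongs to a link of an ordinary piece. Both its flags are raised exactly when the link is live, its anchor is present, and the anchor's label differs from the link's name in position $i$. So these conflicts enforce precisely (V2).

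Hence a successful run exists if and only if a valid certificate exists. By Lemma 7, this happens if and only if $(G,k)$ is a yes-instance.

**Proof of Theorem 1.** The task can be constructed in deterministic polynomial time. The verifier reads $O(kg)$ pages, waives at most $10kg$ stars, and takes $\tilde O(|X|+kg^2)$ steps. Its parameters are therefore
$$T=\tilde O(k^{5/3}),\qquad M=\tilde O(k^2),\qquad g=\Theta(k^{1/3}),\qquad q=O(k^{4/3}).$$
Thus $T+M/g+qg=\tilde O(k^{5/3})$. Theorem 6 and Lemma 4 give an equivalent FVS instance with $\tilde O(k^{5/3})$ vertices and $\tilde O(k^2)$ edges. ∎

## 5. Maximum Minimal Vertex Cover

Call an independent set $J$ with $|N(J)|\ge k$ a *witness*. An instance is a yes-instance exactly when it has a witness. Indeed, extending $J$ to a maximal independent set gives a complementary minimal vertex cover containing $N(J)$. Conversely, a minimal vertex cover is the neighborhood of its complement.

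We begin with the standard preprocessing [1, 8]. Delete isolated vertices and compute any minimal vertex cover $C$. If $|C|\ge k$, or some vertex has degree at least $k$, output a fixed yes-instance. Otherwise $G$ has fewer than $k^2$ vertices and fewer than $k^2$ edges.

Every inclusion-minimal witness now satisfies
$$|J|\le k,\qquad |N(J)|<2k.\tag{5}$$
For the first bound, choose $k$ vertices of $N(J)$ and keep one neighbor in $J$ for each. For the second, removing one vertex from $J$ leaves fewer than $k$ neighbors, and that vertex has degree less than $k$.

### 5.1 Proof of Theorem 2(a)

Let $g=\lceil\sqrt k\rceil$. Call a vertex *heavy* if its degree exceeds $g$, and *light* otherwise. There are $O(k^{3/2})$ heavy vertices, and these are the flags. Every edge between heavy vertices is a conflict and forms its own star.

The table contains the adjacency lists, with a directory of addresses, degrees and flag numbers. It has $O(k^2)$ words.

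The verifier guesses a set $J$ of at most $k$ vertices, and $k$ positions in their adjacency lists. It checks that these positions hold $k$ distinct vertices. It reads the whole list of each light vertex of $J$ and checks that no member of $J$ occurs there. Finally, it raises the heavy vertices of $J$ and waives nothing.

A successful run yields a witness. By (5), every yes-instance has a successful run. The parameters are $q=O(k)$, $M=O(k^2)$ and $T=\tilde O(k^{3/2})$, so Theorem 6 and Lemma 4 give the stated kernel. ∎

### 5.2 Proof of Theorem 2(b)

We keep the vertex cover $C$ and merge vertices of the independent set $W=V\setminus C$. The merging uses two-level hashing [9], with parameters chosen as in [15] up to constants. A graph gadget lets the solution choose the second-level function for each bucket.

Set $L=\lceil2\log_2k\rceil+1$. Let $B$ be the least power of two that is at least $\max\{1,k/L\}$, and let $D$ be the least power of two that is at least $(18L)^2$. Then $B\le k$ and $BL=O(k)$.

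Choose independent uniformly random functions
$$h:W\to[B],\qquad h_1,\dots,h_L:W\to[D].$$

**Construction.** The graph $G'$ contains $G[C]$ and, for each bucket $b\in[B]$, a gadget with three kinds of vertices.

- *Slots* $(b,i,r)$, for $i\in[L]$ and $r\in[D]$. This slot represents the set $\{w\in W:h(w)=b,\ h_i(w)=r\}$. It is adjacent to every vertex of $C$ with a neighbor in that set.
- *Selectors* $s_{b,1},\dots,s_{b,L}$, which form a clique. The selector $s_{b,i}$ is adjacent to all slots $(b,i',r)$ with $i'\ne i$.
- $D+1$ *padding vertices*, each adjacent to exactly the selectors of bucket $b$.

Put $\theta=LD+L$ and $k'=k+B\theta$. Every selector has exactly
$$(L-1)D+(L-1)+(D+1)=\theta$$
neighbors.

The graph has $|C|+O(BLD)=O(k\log^2k)$ vertices and $O(L|E|+BL^2D)=O(k^2\log k)$ edges.

**Soundness.** Let $J'$ be independent in $G'$, with $|N_{G'}(J')|\ge k'$. Let $J$ consist of $J'\cap C$ and all vertices represented by slots in $J'$. Then $J$ is independent in $G$, and
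$$N_G(J)\cap C=N_{G'}(J')\cap C.$$

Consider a bucket $b$. If $J'$ contains none of its selectors, then none of its padding vertices lies in $N_{G'}(J')$. The gadget then contributes at most $\theta$ vertices to $N_{G'}(J')$.

Otherwise $J'$ contains exactly one selector $s_{b,i}$. The gadget contributes the $\theta$ neighbors of that selector, together with the slots $(b,i,r)$ adjacent to $J'\cap C$. Call these slots *extra*.

Over all buckets, the extra slots represent pairwise disjoint subsets of $W$. Each of these subsets contains a vertex of $N_G(J)$. Therefore
$$|N_G(J)|\ge |N_{G'}(J')|-B\theta\ge k.$$
This holds for every choice of the random functions.

**Completeness.** Fix an inclusion-minimal witness $J$, and put $Y=(J\cup N_G(J))\cap W$. By (5), $|Y|\le3k$. Write $Y_b=Y\cap h^{-1}(b)$.

With $t=18L$, each bucket satisfies
$$\Pr\bigl[|Y_b|\ge t\bigr]\le\binom{3k}{t}B^{-t}\le\Bigl(\frac{3eL}{t}\Bigr)^{t}\le2^{-L}.$$
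If $|Y_b|<t$, then each $h_i$ fails to be injective on $Y_b$ with probability at most $\binom t2/D<1/2$, independently over $i$.

By a union bound, with probability at least $1-2B\,2^{-L}\ge1-1/k$, every bucket $b$ has an index $i(b)$ such that $h_{i(b)}$ is injective on $Y_b$. Assume this happens.

Let $\phi$ be the identity on $C$. For $w\in W$ with $h(w)=b$, put
$$\phi(w)=\bigl(b,\ i(b),\ h_{i(b)}(w)\bigr).$$
The map $\phi$ sends edges to edges and is injective on $C\cup Y$. Define
$$J'=\phi(J)\cup\{s_{b,i(b)}:b\in[B]\}.$$

We check that $J'$ is independent. The chosen selectors are pairwise nonadjacent and have no neighbor in the image of $\phi$. Slots are pairwise nonadjacent, and $J\cap C$ is independent.

It remains to consider a possible edge between $c\in J\cap C$ and $\phi(w)$, where $w\in J\cap W$. Such an edge would give a neighbor $w'\in W$ of $c$ with $\phi(w')=\phi(w)$. Both $w$ and $w'$ lie in $Y$, so $w=w'$. This contradicts the independence of $J$.

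The neighborhood of $J'$ contains the $B\theta$ neighbors of the chosen selectors. It also contains $\phi(N_G(J))$, which is disjoint from them and has at least $k$ vertices. So $(G',k')$ is a yes-instance. ∎

**Optimality of the exponent.** Suppose MMVC had a kernel with $O(k^{1-\varepsilon})$ vertices, no false positives, and success probability at least $1/2$. An instance with $k$ greater than its number of vertices is trivially a no-instance. Hence $O(\log\log n)$ successive applications would decide an $n$-vertex instance or reduce it to constant size.

A yes-instance would survive all applications with probability at least $1/\operatorname{polylog}n$. MMVC is NP-hard by Lemma 4, so repeating this process would give $\mathsf{NP}=\mathsf{RP}$.

## 6. What remains open

We do not know whether FVS has a kernel with a near-linear number of vertices, or a subquadratic one that also satisfies $k'\le k$. The exponent $5/3$ balances the $k^2/g$ anchors and pages against the $kg^2$ cost of processing the special pieces. For MMVC, it remains open whether the near-linear bound can be achieved deterministically.
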